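\documentclass[10pt,oneside]{amsart}
\usepackage{amssymb, amscd, amsmath, amsthm}

\def\zz{{\bf Z}}
\def\qq{{\bf Q}}
\def\rr{{\bf R}}
\def\cs{\mathop{\#}}
\def\calc{\mathcal{C}}
\def\call{\mathcal{L}}
\def\calm{\mathcal{M}}
\newcommand{\spinc}{{\mathfrak s}}
\newcommand{\spinct}{{\mathfrak t}}
\newcommand{\Spc}{Spin$^c$}
\newcommand{\dmax}{d_{\max}}
\newcommand{\dmin}{d_{\min}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Local and global homology cobordism]{Failure of the local--global principle for homology cobordism of 3--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call two closed 3--manifolds locally cobordant if they are smoothly $\zz_{(\ell)}$--homology cobordant for every prime $\ell$. Locally cobordant rational homology spheres have isomorphic linking forms. We prove that they need not be $\zz$--homology cobordant. The simplest example consists of $L(4,3) \cs L(9,4)$ and a Seifert fibered space with exceptional fibers of orders $2,2,3,3$. The local class of these two manifolds contains infinitely many integral classes. More generally, for any positive integers $n_1, \ldots, n_r$ we construct two rational homology spheres that are homology cobordant over a ring $R$ exactly when some $n_i$ is a unit in $R$.

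As an application, we find a 3--manifold that embeds smoothly in a $\zz_{(\ell)}$--homology 4--sphere for every prime $\ell$, but in no integral homology 4--sphere.
\end{abstract}

\maketitle

\section{Introduction.}\label{secintro}

In~\cite{fs}, Fintushel and Stern showed that the Brieskorn sphere $\Sigma(2,3,7)$ bounds a rational homology ball, although its Rochlin invariant is nonzero. Homology cobordism of 3--manifolds thus depends on the coefficient ring. In that example the obstruction to integral cobordism is already present over $\zz_{(2)}$, the integers localized at 2. This paper concerns the question of whether some single prime is always responsible in this way: if two 3--manifolds are $\zz_{(\ell)}$--homology cobordant for every prime $\ell$, must they be $\zz$--homology cobordant?

The answer is no. For a simple example, let $Y$ be the Seifert fibered space given by surgery on an unknot with framing $-1$ and four of its meridians with framings $2$, $-2$, $3$ and $-3$. Then $Y$ is homology cobordant to $L(4,3) \cs L(9,4)$ over every local ring, but not over $\zz$.

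We write $Y \sim_R Y'$ if $Y$ and $Y'$ are smoothly $R$--homology cobordant. The following theorem shows that the failure can be infinite, and that it can follow any finite pattern.\vskip.05in

\noindent{\bf Main Theorem.} {\sl
\begin{enumerate}
\item There is an infinite set of rational homology spheres, each with first homology $\zz_{36}$, such that any two are $\zz_{(\ell)}$--homology cobordant for every prime $\ell$ and no two are $\zz$--homology cobordant.\vskip.03in
\item For any positive integers $n_1, \ldots, n_r$ there are rational homology spheres $Y$ and $Y'$ such that, for every nonzero commutative ring $R$, one has $Y \sim_R Y'$ if and only if some $n_i$ is a unit in $R$.
\end{enumerate}}\vskip.05in

For any pair of 3--manifolds, the rings over which they are cobordant are described as in (2) by some set of integers $n_i$; see Lemma~\ref{lemmacoeff}. Thus (2) realizes every case in which that set can be taken to be finite and nonempty. We also show that the local--global principle fails for embeddings of 3--manifolds in homology 4--spheres.

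The linking form explains why rational homology spheres are the interesting case. Let $\calm_R$ be the monoid of $R$--homology cobordism classes of rational homology spheres. Let $\call$ be the monoid of isomorphism classes of linking forms, and let $\call_\ell$ consist of the forms on $\ell$--groups. There is a commutative diagram
$$
\begin{CD}
\calm_\zz @>>> \prod_\ell \calm_{\zz_{(\ell)}} \\
@VVV @VVV \\
\call @>>> \prod_\ell \call_\ell
\end{CD}
$$
in which the bottom map is injective, since a linking form is the orthogonal sum of its primary parts. Part (1) says that the top map has an infinite fiber. When the first Betti number is positive, the cohomology ring itself need not be determined by its localizations, and we use this to give examples in the topological category.

The closest earlier work is that of Kim and Livingston~\cite{kl}. They observed that Heegaard Floer $d$--invariants need not be additive with respect to the primary decomposition of $H_1$, and deduced that the rational homology cobordism group is not generated by manifolds with $H_1$ of prime power order. Our examples also exhibit a failure of additivity across primes. However, the rational homology spheres in the Main Theorem all bound rational homology balls, so no obstruction to rational cobordism distinguishes them. Relations between rational cobordism and integral homology were studied by Aceto, Celoria and Park~\cite{acp}. The cobordisms we use are a version of the known device of cancelling complementary legs in a plumbing, for which see Lecuona~\cite{lecuona} and Aceto~\cite{aceto}.

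Our method requires two primes to divide the order of $H_1$. It does not decide whether the local--global principle holds for integral homology spheres. Nor does it apply to topological cobordism of rational homology spheres.\vskip.05in

\noindent{\bf Definition.} Closed 3--manifolds $Y$ and $Y'$ are {\em locally cobordant} if $Y \sim_{\zz_{(\ell)}} Y'$ for every prime $\ell$.\vskip.05in

\noindent{\bf Outline.} Section~\ref{secdefinitions} fixes conventions, Section~\ref{seccobordisms} constructs the cobordisms, and Section~\ref{secobstructions} derives an obstruction from $d$--invariants. The remaining sections contain the examples.
\begin{itemize}
\item Section~\ref{secseifert} introduces a family of Seifert fibered spaces and gives one counterexample for each pair of relatively prime integers $p, q \ge 2$. The lattice computation it needs is in Appendix~\ref{applattice}.\vskip.05in

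\item Section~\ref{secinfinite} proves part (1) of the Main Theorem, and Section~\ref{secrings} proves part (2).\vskip.05in

\item Section~\ref{secembed} gives the application to embeddings.\vskip.05in

\item Section~\ref{sectop} presents locally cobordant manifolds with $b_1 = 6$ that are not even topologically $\zz$--homology cobordant.
\end{itemize}

\section{Definitions}\label{secdefinitions}

Manifolds are compact, connected and oriented, and they are smooth unless we say otherwise. Rings are commutative and nonzero. Homology has integer coefficients when none are shown. The lens space $L(a,b)$ is $-a/b$ surgery on the unknot. We refer to~\cite{gs} for Kirby calculus.

A cobordism $W$ from $Y_0$ to $Y_1$ has $\partial W = Y_1 \sqcup -Y_0$. It is an {\em $R$--homology cobordism} if $H_*(W,Y_i;R) = 0$ for $i = 0,1$. The resulting relation $\sim_R$ is an equivalence relation on closed 3--manifolds, compatible with connected sum. We do not require the $Y_i$ to be $R$--homology spheres.

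\begin{lemma}\label{lemmacoeff}
A cobordism $W$ is an $R$--homology cobordism if and only if $H_*(W,Y_0)$ is finite and its order is a unit in $R$. Consequently, $Y_0 \sim_R Y_1$ if and only if $Y_0 \sim_{\zz[1/n]} Y_1$ for some positive integer $n$ that is a unit in $R$.
\end{lemma}

\begin{proof}
The cellular chain complex of $(W,Y_0)$ is a finite direct sum of complexes of the forms $\zz$ and $\zz \xrightarrow{m} \zz$ with $m > 0$. Its tensor product with $R$ is acyclic exactly when there are no summands of the first form and every $m$ is a unit in $R$. In that case $H_*(W,Y_1)$ is finite of the same order, by duality and the universal coefficient theorem.
\end{proof}

\begin{corollary}\label{corlocal}
Let $p$ and $q$ be relatively prime. If $Y_0 \sim_{\zz[1/p]} Y_1$ and $Y_0 \sim_{\zz[1/q]} Y_1$, then $Y_0 \sim_R Y_1$ for every local ring $R$. In particular, $Y_0$ and $Y_1$ are locally cobordant.
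\end{corollary}

\begin{proof}
The maximal ideal of $R$ cannot contain both $p$ and $q$.
\end{proof}

\section{Cobordisms supported near a knot}\label{seccobordisms}

Let $c$ be a framed knot in a closed 3--manifold $M$. The framing determines a narrow annulus with core $c$. We denote its boundary components by $c'$ and $c''$, both oriented parallel to $c$.

\begin{definition}
For an integer $p \ge 2$, the manifold $M(c,p)$ is the result of surgery on $c'$ and $c''$ with coefficients $p$ and $-p$, measured relative to the annulus. For disjoint framed knots $c_1$ and $c_2$, the result of performing two such operations is denoted $M(c_1,p;c_2,q)$.
\end{definition}

If $M = S^3$ and $c$ has framing $f$, then $c'$ and $c''$ have linking number $f$, and their surgery coefficients in the usual sense are $f+p$ and $f-p$.

\begin{theorem}\label{thmcobordism}
There is a cobordism $W$ from $M$ to $M(c,p)$ built with one 1--handle and one 2--handle. If $x$ denotes the homology class of a suitably oriented loop passing once over the 1--handle, the attaching circle of the 2--handle represents $[c] + px$. In particular, $M \sim_{\zz[1/p]} M(c,p)$.
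\end{theorem}

\begin{proof}
We work in a solid torus neighborhood $V$ of $c$. To compute linking numbers and framings, regard $V$ as an unknotted solid torus in $S^3$ with $c$ having framing 0.

Slide $c''$ over $c'$, subtracting, along a band that runs straight across the annulus, and call the new curve $u$. If $c'$ is ignored, $u$ is isotopic in $V$ to the boundary of the disk obtained by cutting the annulus open. The framing of $u$ is $-p + p = 0$, and its linking number with $c'$ is $-p$.

Surgery on $u$ alone therefore produces $M \cs (S^1 \times S^2)$, which is the upper boundary of $M \times I$ with a 1--handle attached. The curve $c'$ meets the belt sphere algebraically $\pm p$ times. Attaching a 2--handle along $c'$ gives $W$. The chain complex of $(W,M)$ is $\zz \xrightarrow{p} \zz$, in degrees 2 and 1, and Lemma~\ref{lemmacoeff} applies.
\end{proof}

Applying the theorem to $c_1 \subset M(c_2,q)$ and to $c_2 \subset M(c_1,p)$ gives the following.

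\begin{corollary}\label{cortwo}
For disjoint framed knots $c_1$ and $c_2$ in $M$,
$$M(c_1,p;c_2,q) \sim_{\zz[1/p]} M(c_2,q) \quad \text{and} \quad M(c_1,p;c_2,q) \sim_{\zz[1/q]} M(c_1,p).$$
\end{corollary}

Thus, when $p$ and $q$ are relatively prime, the local cobordism class of $M(c_1,p;c_2,q)$ depends only on the two framed knots separately. We will see that its integral class depends on how they are linked.

\section{Obstructions from $d$--invariants}\label{secobstructions}

Ozsv\'ath and Szab\'o associate a rational number $d(Y,\spinc)$ to a rational homology sphere $Y$ with a \Spc--structure $\spinc$. We use the following properties. The first three are from~\cite{os1} and the last is from~\cite[Corollary 1.5]{os2}.

\begin{itemize}
\item[(D1)] $d(Y \cs Y', \spinc \cs \spinc') = d(Y,\spinc) + d(Y',\spinc')$.\vskip.05in

\item[(D2)] If $W$ is a $\qq$--homology cobordism from $Y_0$ to $Y_1$ and $\spinct$ is a \Spc--structure on $W$, then $d(Y_0,\spinct|_{Y_0}) = d(Y_1,\spinct|_{Y_1})$.\vskip.05in

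\item[(D3)] If $W$ is a negative definite cobordism from $Y_0$ to $Y_1$ with $b_1(W) = 0$ and $\spinct$ is a \Spc--structure on $W$, then
$$d(Y_1,\spinct|_{Y_1}) \ge d(Y_0,\spinct|_{Y_0}) + \frac{c_1(\spinct)^2 + b_2(W)}{4}.$$

\item[(D4)] Let $X$ be a negative definite plumbing of disk bundles over spheres along a tree. Suppose that every vertex, with at most one exception, has weight less than or equal to minus its valence. Then
$$d(\partial X, \spinc) = \max \frac{c_1(\spinct)^2 + b_2(X)}{4},$$
where $\spinct$ ranges over the extensions of $\spinc$ to $X$.
\end{itemize}

\begin{definition}
The largest and smallest of the numbers $d(Y,\spinc)$ are denoted $\dmax(Y)$ and $\dmin(Y)$.
\end{definition}

By (D1), both are additive under connected sum. They are not invariants of $\qq$--homology cobordism, since a \Spc--structure need not extend over such a cobordism. They are invariant under the following hypothesis.

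\begin{theorem}\label{thmobstruct}
Let $Y_0$ and $Y_1$ be rational homology spheres with $Y_0 \sim_R Y_1$. Suppose that no prime dividing $|H_1(Y_0)|$ or $|H_1(Y_1)|$ is a unit in $R$. Then $\dmax(Y_0) = \dmax(Y_1)$ and $\dmin(Y_0) = \dmin(Y_1)$. In particular, this holds if $Y_0 \sim_\zz Y_1$.
\end{theorem}

\begin{proof}
Let $W$ be an $R$--homology cobordism. By Lemma~\ref{lemmacoeff} it is a $\qq$--homology cobordism, and $H^3(W,Y_i)$ is a finite group whose order is a unit in $R$. The cokernel of $H^2(W) \to H^2(Y_i)$ is a subgroup of $H^3(W,Y_i)$ and a quotient of $H^2(Y_i) \cong H_1(Y_i)$. These two groups have relatively prime orders, so the cokernel is trivial.

Every smooth oriented 4--manifold has a \Spc--structure~\cite{gs}, and $H^2(Y_i)$ acts transitively on the \Spc--structures of $Y_i$. It follows that every \Spc--structure on either end extends over $W$. By (D2), the $d$--invariants of $Y_0$ and $Y_1$ take the same set of values.
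\end{proof}

\section{Seifert fibered examples}\label{secseifert}

\subsection{The manifolds $S_k(T)$}
Let $k \ge 1$ and let $T$ be a finite set of integers greater than 1. Define $S_k(T)$ to be the result of surgery on the following link:
\begin{itemize}
\item an unknot with framing 0, called the central circle;\vskip.03in
\item a meridian of the central circle with framing $k$;\vskip.03in
\item for each $p \in T$, two further meridians, with framings $p$ and $-p$.
\end{itemize}
The meridians are mutually unlinked. We abbreviate $S_k(\{p\})$ and $S_k(\{p,q\})$ by $S_k(p)$ and $S_k(p,q)$. Note that $S_k(\emptyset) = S^3$.

If $p \notin T$ and $c$ is a 0--framed meridian of the central circle, then $S_k(T \cup \{p\}) = S_k(T)(c,p)$. Theorem~\ref{thmcobordism} gives
\begin{equation}\label{eqnremove}
S_k(T \cup \{p\}) \sim_{\zz[1/p]} S_k(T).
\end{equation}

A negative Rolfsen twist on a meridian with framing $a>0$ changes its coefficient to $-a/(a-1)$ and lowers the framing of the central circle by 1. That meridian can then be replaced with a chain of $a-1$ unknots with framing $-2$. Hence $S_k(T)$ bounds the star-shaped plumbing $X_k(T)$ that has:
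\begin{itemize}
\item a central vertex of weight $-(|T|+1)$;\vskip.03in
\item a leg of $k-1$ vertices of weight $-2$;\vskip.03in
\item for each $p \in T$, a leg of $p-1$ vertices of weight $-2$, and a leg consisting of one vertex of weight $-p$.
\end{itemize}
For instance, $X_1(\{p\})$ is a linear plumbing with one vertex of weight $-p$ followed by $p$ vertices of weight $-2$. Since $p - \frac{p}{p+1} = \frac{p^2}{p+1}$, we have
$$S_1(p) = L(p^2,p+1).$$

\subsection{The largest $d$--invariant}
Let $g\colon \rr \to [0,\frac14]$ be the function of period 1 given by $g(x) = x(1-x)$ for $0 \le x \le 1$. It is even. The following is proved in Appendix~\ref{applattice}.

\begin{prop}\label{propdmax}
The group $H_1(S_k(T))$ has order $\prod_{p \in T} p^2$, and
$$\dmax(S_k(T)) = \max \left( k\, g\Big(\sum_{p \in T} \frac{a_p}{p}\Big) + \sum_{p \in T} p\, g\Big(\frac{a_p}{p}\Big) \right),$$
where the maximum is over all choices of integers $a_p$, $p \in T$.
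\end{prop}

The first term is the one in which different primes interact.

\begin{theorem}\label{thmbasic}
Let $p, q \ge 2$ be relatively prime. Then $S_1(p,q)$ and $L(p^2,p+1) \cs L(q^2,q+1)$ are homology cobordant over every local ring, but not over $\zz$.
\end{theorem}

\begin{proof}
The second manifold is $S_1(p) \cs S_1(q)$. By (\ref{eqnremove}), both manifolds are $\zz[1/p]$--homology cobordant to $S_1(q)$, and both are $\zz[1/q]$--homology cobordant to $S_1(p)$. The first assertion follows from Corollary~\ref{corlocal}.

Let $\gamma_p > 0$ be the largest value of $g$ on $\frac1p \zz$, and define $\gamma_q$ similarly. By Proposition~\ref{propdmax},
$$\dmax(S_1(p) \cs S_1(q)) = (p+1)\gamma_p + (q+1)\gamma_q,$$
while for some $\alpha \in \frac1p\zz$ and $\beta \in \frac1q\zz$, with $0 \le \alpha, \beta < 1$,
$$\dmax(S_1(p,q)) = g(\alpha+\beta) + p\,g(\alpha) + q\,g(\beta).$$
If $\alpha = 0$ this is at most $(q+1)\gamma_q$, and if $\beta = 0$ it is at most $(p+1)\gamma_p$. Otherwise
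$$g(\alpha) + g(\beta) - g(\alpha+\beta) =
\begin{cases}
2\alpha\beta & \text{if } \alpha + \beta \le 1,\\
2(1-\alpha)(1-\beta) & \text{if } \alpha + \beta \ge 1
\end{cases}$$
is positive. In every case $\dmax(S_1(p,q)) < \dmax(S_1(p) \cs S_1(q))$, and Theorem~\ref{thmobstruct} applies.
\end{proof}

\noindent{\bf Example.} Blowing down the meridian with framing 1 identifies $S_1(2,3)$ with the manifold $Y$ of the introduction. Figure~\ref{figtable} lists the values of the expression in Proposition~\ref{propdmax}. We find $\dmax(Y) = \frac{47}{36}$, whereas $\dmax(L(4,3) \cs L(9,4)) = \frac{27}{36} + \frac{32}{36} = \frac{59}{36}$.

\begin{figure}[h]
$$\begin{array}{c|c|c|c|}
 & b = 0 & b = 1 & b = 2\\
\hline
a = 1 & 27 & 47 & 47\\
\hline
a = 0 & 0 & 32 & 32\\
\hline
\end{array}$$
\caption{$36\left(g(\frac a2 + \frac b3) + 2g(\frac a2) + 3g(\frac b3)\right)$}\label{figtable}
\end{figure}

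\section{An infinite family in one local class}\label{secinfinite}

Fix relatively prime integers $p, q \ge 2$. For $k \ge 1$, let $c_1 \cup c_2 \subset S^3$ be the positive $(2,2k)$--torus link, oriented so that the linking number is $k$. Both components are unknotted. For $f \in \zz$, let $Z_{k,f}$ denote $S^3(c_1,p;c_2,q)$, where both components are given framing $f$. We will prove the following.

\begin{theorem}\label{thminfinite}
Each $Z_{k,1}$ is locally cobordant to $L(p^2,p+1) \cs L(q^2,q+1)$, and
$$\dmin(Z_{k,1}) \le \frac{k+p+q}{4} - \frac{4(k-1)}{9}.$$
\end{theorem}

The right side tends to $-\infty$ with $k$. By Theorem~\ref{thmobstruct}, the $Z_{k,1}$ represent infinitely many $\zz$--homology cobordism classes. Locally cobordant rational homology spheres have isomorphic first homology, so the case $(p,q) = (2,3)$ gives part (1) of the Main Theorem.

\subsection{Identifying the manifolds}

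\begin{lemma}\label{lemmaidentify}
If $c$ is an unknot with framing $k$, then $S^3(c,p) = S_k(p)$. Also, $Z_{k,k} = S_k(p,q)$.
\end{lemma}

\begin{proof}
In the diagram defining $S_k(T)$, let $m$ be the meridian with framing $k$. Slide each of the other meridians over $m$ so that it no longer links the central circle. The central circle is now a 0--framed meridian of $m$, and the two can be deleted. What remains consists of $2|T|$ parallel copies of a $k$--framed unknot, with surgery coefficients $k+p$ and $k-p$ for $p \in T$. For $T = \{p\}$ this is the diagram of $S^3(c,p)$, and for $T = \{p,q\}$ it is the diagram of $Z_{k,k}$.
\end{proof}

By Corollary~\ref{cortwo} and the lemma, $Z_{k,1} \sim_{\zz[1/p]} S_1(q)$ and $Z_{k,1} \sim_{\zz[1/q]} S_1(p)$. The same relations hold for $S_1(p) \cs S_1(q)$. With Corollary~\ref{corlocal}, this proves the first assertion of Theorem~\ref{thminfinite}.

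\subsection{A negative definite cobordism}

\begin{lemma}\label{lemmadefinite}
For $k \ge 2$ there is a negative definite cobordism $W$ from $Z_{k,1}$ to $Z_{k,k}$ with $b_1(W) = 0$ and with the following property. For any integers $0 \le a \le p$ and $0 \le b \le q$, some \Spc--structure $\spinct$ on $W$ satisfies
$$\frac{c_1(\spinct)^2 + b_2(W)}{4} = (k-1)\left( g\Big(\frac ap\Big) + g\Big(\frac bq\Big) \right).$$
\end{lemma}

\begin{proof}
Let $X_0$ be the 4--manifold obtained from $B^4$ by attaching 2--handles along the curves $c_1', c_1'', c_2', c_2''$ defining $Z_{k,1}$. Denote the corresponding homology classes by $x', x'', y', y''$. In this basis the intersection form is
$$\begin{pmatrix}
1+p & 1 & k & k\\
1 & 1-p & k & k\\
k & k & 1+q & 1\\
k & k & 1 & 1-q
\end{pmatrix}.$$
Attach $k-1$ further 2--handles, with framing $-1$, along parallel meridians of a solid torus neighborhood of $c_1$ containing $c_1'$ and $c_1''$. Do the same for $c_2$. Let $X = X_0 \cup W$ be the resulting manifold. Blowing down one of the new curves puts a positive full twist in the solid torus, and so raises the framing of $c_1$ or $c_2$ by 1. Thus $W$ is a cobordism from $Z_{k,1}$ to $Z_{k,k}$. It has only 2--handles, so $b_1(W) = 0$.

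Let $h_i$ and $j_i$, $1 \le i \le k-1$, be the classes of the new handles around $c_1$ and $c_2$, respectively. They have square $-1$, and their only other nonzero products with basis elements are
$$h_i \cdot x' = h_i \cdot x'' = 1, \qquad j_i \cdot y' = j_i \cdot y'' = 1.$$
The class $x' - x''$ has product $p$ with each of $x'$ and $x''$, and product 0 with every other basis element. The analogous statement holds for $y'-y''$. It follows that the rational classes
$$u_i = h_i - \frac{x'-x''}{p}, \qquad v_i = j_i - \frac{y'-y''}{q}$$
are orthogonal to $H_2(X_0)$ and to each other, and have square $-1$. Since $Z_{k,1}$ is a rational homology sphere, $H_2(W;\qq)$ is the orthogonal complement of $H_2(X_0;\qq)$ in $H_2(X;\qq)$. Hence the $u_i$ and $v_i$ form a basis for it, and $W$ is negative definite.

Define $\kappa \in H^2(X)$ by $\kappa(h_i) = \kappa(j_i) = 1$ and
\begin{align*}
\kappa(x') &= 1-p+2a, & \kappa(x'') &= 1-p,\\
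\kappa(y') &= 1-q+2b, & \kappa(y'') &= 1-q.
\end{align*}
This class is characteristic and $X$ is simply connected, so $\kappa$ is the first Chern class of a \Spc--structure. Let $\spinct$ be its restriction to $W$. We have $\kappa(u_i) = 1 - \frac{2a}{p}$ and $\kappa(v_i) = 1 - \frac{2b}{q}$. Therefore
$$c_1(\spinct)^2 + b_2(W) = (k-1)\left( 1 - \Big(1 - \frac{2a}{p}\Big)^2 + 1 - \Big(1 - \frac{2b}{q}\Big)^2 \right).$$
The result follows because $1 - (1-2x)^2 = 4g(x)$ for $0 \le x \le 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thminfinite}]
It remains to prove the inequality. Since $g \le \frac14$, Lemma~\ref{lemmaidentify} and Proposition~\ref{propdmax} give $\dmax(Z_{k,k}) \le \frac14(k+p+q)$. This settles the case $k=1$. For $k \ge 2$, apply Lemma~\ref{lemmadefinite} with $a = \lfloor p/2 \rfloor$ and $b = \lfloor q/2 \rfloor$. Both $a/p$ and $b/q$ lie in $[\frac13,\frac12]$, where $g \ge \frac29$. By (D3),
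$$\dmin(Z_{k,1}) + \frac{4(k-1)}{9} \le \dmax(Z_{k,k}) \le \frac{k+p+q}{4}. \qedhere$$
\end{proof}

Since $\dmin$ is additive, the same conclusion holds after any connected sum.

\begin{corollary}
For every rational homology sphere $Y$, the local cobordism class of $Y \cs L(4,3) \cs L(9,4)$ contains infinitely many $\zz$--homology cobordism classes.
\end{corollary}

\section{Prescribing the coefficient rings}\label{secrings}

We now prove part (2) of the Main Theorem.

\begin{theorem}\label{thmrings}
Given positive integers $n_1, \ldots, n_r$, there are rational homology spheres $Y$ and $Y'$, each a connected sum of Seifert fibered spaces, such that $Y \sim_R Y'$ if and only if some $n_i$ is a unit in $R$.
\end{theorem}

\subsection{Alternating sums}
For a nonempty finite set of primes $C$, let
$$E_k(C) = \cs_{T \subset C,\ |T| \text{ even}} S_k(T), \qquad O_k(C) = \cs_{T \subset C,\ |T| \text{ odd}} S_k(T).$$

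\begin{lemma}\label{lemmaalternating}
For all sufficiently large $k$, $\dmax(O_k(C)) > \dmax(E_k(C))$.
\end{lemma}

\begin{proof}
Let $T \subset C$ and let $n$ be the product of the primes in $T$. The sums $\sum_{p \in T} a_p/p$ represent all the classes in $\frac1n\zz/\zz$. By Proposition~\ref{propdmax}, as $k \to \infty$ the ratio $\dmax(S_k(T))/k$ tends to the largest value of $g$ on $\frac1n\zz$. This value is $\frac14$ if $n$ is even and $\frac14(1 - n^{-2})$ if $n$ is odd, including $n = 1$. Setting $\epsilon_2 = 0$ and $\epsilon_p = p^{-2}$ for odd $p$, we can write it in all cases as
$$\frac14\Big(1 - \prod_{p \in T} \epsilon_p\Big).$$
Since $C$ is nonempty, $\sum_{T \subset C} (-1)^{|T|} = 0$. Hence
$$\lim_{k \to \infty} \frac{\dmax(O_k(C)) - \dmax(E_k(C))}{k} = \frac14 \sum_{T \subset C} (-1)^{|T|} \prod_{p \in T} \epsilon_p = \frac14 \prod_{p \in C} (1 - \epsilon_p),$$
which is positive.
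\end{proof}

\subsection{Proof of Theorem~\ref{thmrings}}
If some $n_i = 1$, take $Y = Y' = S^3$. Otherwise, let $P$ be the set of primes dividing $n_1 \cdots n_r$, and let $\calc$ be the collection of subsets $C \subset P$ that contain a prime factor of every $n_i$. Choose $k$ so that Lemma~\ref{lemmaalternating} holds for all $C \in \calc$, and set
$$Y = \cs_{C \in \calc} E_k(C), \qquad Y' = \cs_{C \in \calc} O_k(C).$$

Let $R$ be a ring, and let $Q$ be the set of primes in $P$ that are not units in $R$. Replace every summand $S_k(T)$ of $Y$ and $Y'$ with $S_k(T \cap Q)$, and call the resulting manifolds $Y_Q$ and $Y'_Q$. By (\ref{eqnremove}), $Y \sim_R Y_Q$ and $Y' \sim_R Y'_Q$. The sets $C \in \calc$ are of two kinds.

\begin{itemize}
\item If $C \not\subset Q$, choose $p \in C \setminus Q$. Adding or removing $p$ is a bijection between the even and the odd subsets $T$ of $C$ that preserves $T \cap Q$. Thus $C$ contributes the same summands to $Y_Q$ and to $Y'_Q$.\vskip.05in

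\item If $C \subset Q$, then $C$ contributes $E_k(C)$ to $Y_Q$ and $O_k(C)$ to $Y'_Q$.
\end{itemize}

Suppose some $n_i$ is a unit in $R$. Then none of its prime factors lies in $Q$, so every $C$ is of the first kind. Hence $Y_Q = Y'_Q$ and $Y \sim_R Y'$.

Suppose no $n_i$ is a unit in $R$. Then $Q$ itself belongs to $\calc$, so there is at least one set of the second kind. By additivity and the choice of $k$, $\dmax(Y'_Q) > \dmax(Y_Q)$. By Proposition~\ref{propdmax}, every prime dividing $|H_1(Y_Q)|$ or $|H_1(Y'_Q)|$ lies in $Q$. Theorem~\ref{thmobstruct} shows that $Y_Q \not\sim_R Y'_Q$, and so $Y \not\sim_R Y'$. \qed
\vskip.05in

Taking the $n_i$ to be $m+1$ distinct primes shows that it does not help to test a bounded number of primes at once.

\begin{corollary}
For each $m$ there are rational homology spheres $Y \not\sim_\zz Y'$ with the following property. For any $m$ primes $\ell_1, \ldots, \ell_m$, there is a single cobordism from $Y$ to $Y'$ that is a $\zz_{(\ell_i)}$--homology cobordism for all $i$.
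\end{corollary}

\noindent{\bf Note.} Myers~\cite{myers} proved that every closed 3--manifold is $\zz$--homology cobordant to a hyperbolic one. The manifolds in both parts of the Main Theorem can therefore be chosen to be hyperbolic.

\section{Embeddings in homology spheres}\label{secembed}

An {\em $R$--homology 4--sphere} is a closed 4--manifold with the $R$--homology of $S^4$. Let $p$ and $q$ be distinct odd primes, and put
$$A = L(p^2,p+1) \cs L(q^2,q+1), \qquad B = S_1(p,q).$$
These are locally cobordant by Theorem~\ref{thmbasic}, so $H_1(A)$ and $H_1(B)$ are both cyclic of order $n = p^2q^2$.

\begin{theorem}\label{thmembed}
The manifold $Y = B \cs -A$ embeds smoothly in a $\zz_{(\ell)}$--homology 4--sphere for every prime $\ell$. It does not embed smoothly in any $\zz$--homology 4--sphere.
\end{theorem}

\begin{proof}
By Zeeman's twist spinning theorem~\cite{zeeman}, $L \cs -L$ embeds smoothly in $S^4$ for every lens space $L$ of odd order. Hence $A \cs -A$ embeds, and it divides $S^4$ into two pieces, $U_0$ and $V_0$. Let $W$ be a $\zz_{(\ell)}$--homology cobordism from $A \cs -A$ to $Y$. Attach a copy of $W$ to each of $U_0$ and $V_0$, and glue the results along $Y$. With $\zz_{(\ell)}$ coefficients, the isomorphisms $H_*(Y) \cong H_*(W) \cong H_*(A \cs -A)$ identify the map $H_*(Y) \to H_*(U_0 \cup W) \oplus H_*(V_0 \cup W)$ with the corresponding map for the decomposition of $S^4$. By the Mayer--Vietoris sequence, the closed manifold we have built is a $\zz_{(\ell)}$--homology sphere.

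Now suppose that $Y$ divides a $\zz$--homology sphere into pieces $U$ and $V$. We follow Hantzsche's argument~\cite{hantzsche}. By the Mayer--Vietoris sequence, $U$ and $V$ are rational homology balls and the map $H_1(Y) \to H_1(U) \oplus H_1(V)$ is an isomorphism. Alexander duality gives $H_1(U) \cong H^2(V) \cong H_1(V)$. Since $H_1(Y) \cong \zz_n \oplus \zz_n$, both groups are cyclic of order $n$. The kernel $K$ of $H_1(Y) \to H_1(U)$ is therefore cyclic of order $n$. Because $U$ is a rational homology ball, the linking form of $Y$ vanishes on $K$.

Let $(x,y) \in H_1(B) \oplus H_1(A)$ generate $K$. The self-linking of $x$ in $B$ equals that of $y$ in $A$. For a nonsingular linking form on $\zz_{p^2}$, an element is a generator if and only if its self-linking has order $p^2$. At least one of the $p$--primary components of $x$ and $y$ is a generator, so both are. The same holds at $q$. Thus $x$ generates $H_1(B)$ and $y$ generates $H_1(A)$, and it follows that each of these groups maps onto $H_1(U) = H_1(Y)/K$.

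Attach a 3--handle to $U$ along the connected sum sphere of $Y$. This gives a $\qq$--homology cobordism $W'$ between $A$ and $B$ with $H_1(W',A) = H_1(W',B) = 0$. Since the relative groups are finite,
$$H_2(W',A) \cong H^2(W',B) \cong \mathrm{Ext}(H_1(W',B),\zz) = 0$$
and $H_3(W',A) \cong H^1(W',B) = 0$. Hence $A \sim_\zz B$, contradicting Theorem~\ref{thmbasic}.
\end{proof}

\section{Topological examples}\label{sectop}

The triple cup product on $H^1$ is an invariant of topological $\zz$--homology cobordism. When $b_1 > 0$ it can take the place of the $d$--invariant. Let $c_1$ and $c_2$ be disjoint circles in the 3--torus $T^3$, parallel to the first and second factors, with any framings.

\begin{theorem}
Let $p, q \ge 2$ be relatively prime. The manifolds
$$T^3 \cs T^3(c_1,p;c_2,q) \qquad \text{and} \qquad T^3(c_1,p) \cs T^3(c_2,q)$$
are locally cobordant, but they are not topologically $\zz$--homology cobordant.
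\end{theorem}

\begin{proof}
By Theorem~\ref{thmcobordism} and Corollary~\ref{cortwo}, both are $\zz[1/p]$--homology cobordant to $T^3 \cs T^3(c_2,q)$ and $\zz[1/q]$--homology cobordant to $T^3 \cs T^3(c_1,p)$. They are therefore locally cobordant.

Let $W$ be the cobordism of Theorem~\ref{thmcobordism}. Restriction identifies $H^1(W)$ with the group of classes $\alpha \in H^1(M)$ for which $p$ divides $\alpha(c)$. Since $H_2(W,M) = H_3(W,M) = 0$, duality shows that $H^1(W) \to H^1(M(c,p))$ is an isomorphism. These identifications preserve triple products, because the two ends of $W$ are homologous.

For a closed 3--manifold with $b_1 = 3$, let $\mu$ be the absolute value of the triple product of a basis of $H^1$. By the previous paragraph, the first cohomology groups of $T^3(c_1,p)$, $T^3(c_2,q)$ and $T^3(c_1,p;c_2,q)$ are sublattices of $H^1(T^3)$ of index $p$, $q$ and $pq$. These indices are their values of $\mu$.

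Consider a connected sum of two manifolds with $b_1 = 3$ and $\mu \ne 0$. Contracting the triple product with a nonzero class $\alpha \in H^1$ gives a skew-symmetric form. It has rank 2 if $\alpha$ lies in the cohomology of one summand, and rank 4 otherwise. The triple product thus determines the two summands of $H^1$, and so determines the unordered pair of their values of $\mu$. For the manifolds in the theorem these pairs are $\{1,pq\}$ and $\{p,q\}$.
\end{proof}

\appendix
\section{The lattice of $X_k(T)$.}\label{applattice}

Here we prove Proposition~\ref{propdmax}. Put $N = k + \sum_{p \in T} p$, which is the number of vertices of $X_k(T)$. Let $\zz^N \subset \rr^N$ have the orthonormal basis
$$e_1, \ldots, e_k, \qquad f_{p,1}, \ldots, f_{p,p} \quad (p \in T),$$
and define
$$w_p = \frac1p \Big( \sum_{i=1}^p f_{p,i} - \sum_{i=1}^k e_i \Big), \qquad
\Lambda = \{ x \in \zz^N \ |\ x \cdot w_p \in \zz \text{ for all } p \in T\}.$$

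\begin{lemma}\label{lemmalattice}
The intersection form of $X_k(T)$ is isomorphic to the negative of the Euclidean form on $\Lambda$. The index of $\Lambda$ in $\zz^N$ is $\prod_{p \in T} p$, and its dual lattice is $\Lambda^* = \zz^N + \sum_{p \in T} \zz w_p$.
\end{lemma}

\begin{proof}
Assign vectors to the vertices as follows:
\begin{itemize}
\item to the central vertex, $v = e_1 + \sum_{p \in T} f_{p,1}$;\vskip.03in
\item to the leg of length $k-1$, the differences $e_{i+1} - e_i$;\vskip.03in
\item to the leg of length $p-1$, the differences $f_{p,i+1} - f_{p,i}$;\vskip.03in
\item to the vertex of weight $-p$, the vector $z_p = -(f_{p,1} + \cdots + f_{p,p})$.
\end{itemize}
The square of each vector is minus the weight of its vertex. Vectors at adjacent vertices have product $-1$, and all other pairs are orthogonal. It remains to identify the span of these $N$ vectors.

For $x \in \zz^N$, let $s_0$ be the sum of its $e_i$--coordinates and let $s_p$ be the sum of its $f_{p,i}$--coordinates. The map $x \mapsto (s_0,(s_p)_{p \in T})$ is a surjection onto $\zz \oplus \zz^T$ whose kernel is spanned by the differences listed above. The lattice $\Lambda$ is the preimage of the subgroup defined by the congruences $s_p \equiv s_0 \pmod p$. That subgroup has index $\prod p$. It is spanned by $(1,1,\ldots,1)$, which is the image of $v$, together with the images of the $z_p$. Hence our $N$ vectors span $\Lambda$, and so form a basis.

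Finally, $\Lambda$ is by definition the dual of the lattice $\zz^N + \sum \zz w_p$, which gives the description of $\Lambda^*$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propdmax}]
By the lemma, $X_k(T)$ is negative definite and its determinant has absolute value $\prod p^2$. This is the order of $H_1(S_k(T))$. Every vertex other than the central one has weight at most $-2$ and valence at most 2, so (D4) applies. Taking the maximum over all \Spc--structures gives
$$\dmax(S_k(T)) = \max \frac{N - |\xi|^2}{4},$$
where $\xi$ ranges over the characteristic elements of $\Lambda^*$.

The vector ${\bf 1} = (1,\ldots,1)$ is characteristic for $\zz^N$, and hence for $\Lambda$. The characteristic elements are therefore the vectors $\xi = {\bf 1} - 2y$ with $y \in \Lambda^*$. In terms of the coordinates $y_1, \ldots, y_N$ of $y$,
$$\frac{N - |\xi|^2}{4} = \sum_{i=1}^N y_i(1-y_i).$$
For $t \in \rr$, the largest value of $x(1-x)$ on the coset $t + \zz$ is $g(t)$. The lattice $\Lambda^*$ is the union of the cosets $\sum a_p w_p + \zz^N$. On such a coset the coordinates vary independently, with $k$ of them ranging over $-\sum a_p/p + \zz$ and, for each $p \in T$, $p$ of them ranging over $a_p/p + \zz$. Since $g$ is even, the maximum on this coset is
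$$k\, g\Big(\sum_{p \in T} \frac{a_p}{p}\Big) + \sum_{p \in T} p\, g\Big(\frac{a_p}{p}\Big).$$
Maximizing over the $a_p$ completes the proof.
\end{proof}

\end{document}
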